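\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Square Roots of the Bi-Laplacian,\\ Analytic Coefficients and the Eta Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every element of Gilkey's group $K(P^*M)/K(M)$ of even-order self-adjoint elliptic symbols is represented by a second order differential operator $A$ with $\sigma(A)^2=|\xi|^4$. This is a purely $C^\infty$ phenomenon. If such a symbol is real-analytic, then its class in $K^1(T^*M)$ is zero, and in odd dimensions $\eta(A)$ is an integer. The same holds for any analytic symbol whose spectral projection is rational in $\xi$, and for any even-order symbol associated with a compact structure group. In particular, no natural operator of even order has a fractional $\eta$-invariant in odd dimensions.
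\end{abstract}

\noindent{\bf 2020 AMS classification}: Primary 58J28, Secondary 19K56, 58J20, 32C05

\section*{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS1} measures the asymmetry of the spectrum of an elliptic self-adjoint operator $A$ on a closed manifold $M$. As a rule its fractional part moves with the coefficients. Gilkey \cite{Gil89} found that this does not happen for a differential operator with ${\rm ord}\,A+\dim M$ odd: the fractional part is then a homotopy invariant of the principal symbol. Two questions follow (see \cite{SSS}). How is this invariant computed, and for which geometric operators is it nonzero?

In even dimensions the second question is answered by Dirac operators on nonorientable manifolds \cite{Gil85}. In odd dimensions the order is even, and the invariant is a homomorphism
\begin{equation}\label{hom}
K(P^*M)/K(M)\longrightarrow \Z[1/2]/\Z ,
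\end{equation}
where $P^*M$ is the bundle of lines in $T^*M$. Gilkey's candidates were the operators $d\delta-\delta d$ with coefficients in vector bundles. Savin, Schulze and Sternin \cite{SSS} computed (\ref{hom}) by means of $K$-theory with finite coefficients, and showed that on $1$-forms these candidates have integer $\eta$-invariant. Savin and Sternin \cite{SaSt7,SaSt9} then expressed twice the invariant as a linking number and proved that (\ref{hom}) can be nonzero. To our knowledge, however, no class of operators was known to play the part of the Dirac operators here.

The operator $d\delta-\delta d$ resembles a Dirac operator in two ways. It is natural, and its symbol satisfies
\begin{equation}\label{root}
\sigma(A)^2=|\xi|^4 .
\end{equation}
We call a self-adjoint differential operator with property (\ref{root}) a {\em square root of the bi-Laplacian}. In this paper we determine what each of the two properties can give. There are three results.

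First, {\em smooth square roots of the bi-Laplacian represent every element of $K(P^*M)/K(M)$} (Theorem~\ref{thsmooth}). In odd dimensions they therefore attain all values of (\ref{hom}). In even dimensions they generate $K^1(T^*M)\otimes\Z[1/2]$.

Second, {\em real-analytic square roots represent only the classes generated by Gilkey's operators} (Theorem~\ref{thsplit}). Their class in $K^1(T^*M)$ is zero, and in odd dimensions their $\eta$-invariant is an integer. Much less than (\ref{root}) is needed. For an analytic symbol of any even order it is enough that $\tr|\sigma(A)(x,\xi)|$ be a polynomial in $\xi$ for $x$ near one point. Thus the passage from smooth to analytic coefficients, which is invisible in ordinary index theory, here removes the invariants altogether.

Third, {\em the same restriction holds for all natural operators}, for any compact structure group (Theorem~\ref{thnat}). If ``geometric'' is understood in this sense, the second question has a negative answer in odd dimensions.

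The proof of the second result rests on the syzygy theorem over the ring of analytic functions. Syzygies were used in a similar way for flat bands of lattice Hamiltonians by Chen, Mazaheri, Seidel and Tang \cite{CMST} and by Read \cite{Read}. The third result is a short consequence of Karoubi's equivariant Thom isomorphism \cite{Kar70,Kar02}. For the first we combine that isomorphism with the spectral sections of Melrose and Piazza \cite{MePi}. They give a solution of (\ref{root}) in a Hilbert bundle, which we compress to finite rank without violating the equation. Section~\ref{secex} contains an explicit square root on $\mathbb{RP}^{2k}\times S^1$ with $\eta\equiv\pm2^{-k}$.

\section{Subspaces and Gilkey's operators}

{\bf 1. Even subspaces.}
Manifolds are closed and connected. Operators $A$ are elliptic, self-adjoint and differential, of positive even order, with arbitrary smooth lower order terms. We write $\eta(A,s)$ for the $\eta$-function and put
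\[
\eta(A)=\tfrac12\bigl(\eta(A,0)+\dim\ker A\bigr).
\]

By a subspace $\widehat L\subset C^\infty(M,E)$ we mean the range of a pseudodifferential projection of order zero. The range $L$ of its principal symbol is a bundle on $S^*M$, and every subbundle of the pull-back of $E$ arises in this way. The subspace is {\em even} if $L$ is invariant under $\alpha(x,\xi)=(x,-\xi)$, so that $L$ is a bundle on $P^*M$.

The nonnegative spectral subspace $\widehat L_+(A)$ is even. Its symbol $L_+(A)$ is the positive eigenbundle of $\sigma(A)$. The class $[\sigma(A)]\in K^1(T^*M)$ is the image of $L_+(A)$ under the coboundary map $K(S^*M)\to K^1(T^*M)$, whose kernel is the image of $K(M)$.

\begin{theorem}[\cite{SaSt1,SSS}]\label{thd}
Let $\dim M$ be odd. There is an additive functional $d$ on even subspaces which vanishes on the spaces $C^\infty(M,E)$ and satisfies $d(\widehat L_+(A))=\eta(A)$. If $D:\widehat L_1\to\widehat L_2$ is a pseudodifferential operator whose symbol $\sigma:L_1\to L_2$ is an isomorphism over $S^*M$, then
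\begin{equation}\label{index}
\ind D=\tfrac12\ind\widetilde D+d(\widehat L_1)-d(\widehat L_2).
\end{equation}
Here $\widetilde D$ is an elliptic operator with symbol $(\alpha^*\sigma)^{-1}\sigma\oplus1$ on $L_1\oplus L_1^\perp$.
\end{theorem}

\noindent{\bf 2. Elementary classes.}
In order to include families, we replace $T^*M$ by a Euclidean vector bundle $V$ of positive rank over a manifold $X$. A {\em symbol of order $m$} is a smooth family of linear maps $b(x,\xi):E_x\to F_x$ which is a homogeneous polynomial of degree $m$ in $\xi\in V_x$.

Let $P(V)$ be the bundle of real lines in $V$, and let $\ell$ be the complexified tautological line bundle. Then $\ell\otimes\ell$ is trivial. Pull-backs from $X$ are not shown in the notation. A bundle on $P(V)$ is called {\em elementary} if its class lies in
\[
K(X)+\ell\cdot K(X)\subset K(P(V)).
\]
This property survives tensoring with a bundle on $X$.

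The operator $d\delta-\delta d$ on $1$-forms with coefficients in $F$ has symbol $(2\xi\xi^*-|\xi|^2)\otimes1_F$, whose positive eigenbundle is $\ell\otimes F$. So, modulo $K(M)$, the elementary classes are those generated by Gilkey's operators. The following is the vanishing argument of \cite[Section~5]{SSS}. We repeat it to make clear that no orientation is needed.

\begin{proposition}\label{prel}
If $L_+(A)$ is elementary, then $[\sigma(A)]=0$ in $K^1(T^*M)$. If also $\dim M$ is odd, then $\eta(A)\in\Z$.
\end{proposition}

\begin{proof}
Over $S^*M$ the inner product with $\xi$ is an isomorphism $\ell\otimes F\to F$. This proves the first assertion.

If $\alpha^*\sigma=\pm\sigma$ in Theorem~\ref{thd}, then $\widetilde D$ has the self-adjoint symbol $\pm1\oplus1$ and index zero. Hence $d(\widehat L_1)\equiv d(\widehat L_2)$ mod $\Z$. The isomorphism $\ell\otimes F\to F$ is odd in $\xi$, so $d$ is an integer on subspaces with symbol $\ell\otimes F$. By hypothesis there is an even isomorphism
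\[
L_+(A)\oplus F_0\oplus(\ell\otimes F_1)\simeq F_2\oplus(\ell\otimes F_3),
\]
and the additivity of $d$ finishes the proof.
\end{proof}

\section{Analytic coefficients}

In this section $X$ and all bundles on it are real-analytic. The Hermitian metrics need only be smooth.

Let $R$ be the ring of complex-valued analytic functions on $X$. It is Noetherian by Frisch's theorem \cite{Fri}. By Cartan's Theorems A and B \cite{Car,Gra}, taking sections identifies analytic complex vector bundles with finitely generated projective $R$-modules. The maximal ideals of $R$ are the points of $X$, since $X$ is compact, and by the same theorems the completions at these ideals are rings of formal power series. Thus $R$ is regular of dimension $\dim X$.

\begin{theorem}\label{thrank}
Let $b:E\to F$ be an analytic symbol whose rank is constant on $V\setminus0$. Then on $P(V)$ there is an exact sequence
\begin{equation}\label{res}
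0\to B_N\to\dots\to B_1\to\ker b\to0 ,
\end{equation}
in which every $B_i$ is a finite sum of bundles $\ell^{\otimes j}\otimes F_{ij}$ with $F_{ij}$ a bundle on $X$, and the maps are polynomial in $\xi$. In particular, $\ker b$ is elementary.
\end{theorem}

\begin{proof}
Let $\cR$ be the graded ring of complex-valued functions on $V$ that are polynomial in $\xi$ with analytic coefficients. It is the symmetric algebra of a finitely generated projective $R$-module, so over ${\rm Spec}\,R$ it is locally a polynomial ring. Hence $\cR$ is Noetherian and has finite global dimension.

We use the same letter for a bundle and its $R$-module of sections. Let $m$ be the order of $b$, and let $C$ be the cokernel of $b$ as a map of graded $\cR$-modules. There is a finite exact sequence
\begin{equation}\label{syz}
0\to P_N\to\dots\to P_1\to\cR\otimes_RE\stackrel{b}{\longrightarrow}\cR(m)\otimes_RF\to C\to0
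\end{equation}
with finitely generated graded projective modules $P_i$. By the graded Nakayama lemma, $P_i\simeq\cR\otimes_R(P_i/\cR_{>0}P_i)$. So $P_i$ is a finite sum of modules $\cR(-j)\otimes_RF_{ij}$ with $F_{ij}$ projective over $R$.

Fix a real point $(x,\xi)$ with $\xi\ne0$, and let $\mathfrak m\subset\cR$ be its maximal ideal. Let $\rho$ be the rank of $b$. The symbol $\Lambda^{\rho+1}b$ vanishes at all real points and is therefore zero. Over the local ring $\cR_{\mathfrak m}$ the map $b$ is thus a matrix whose minors of size $\rho+1$ vanish, while some minor of size $\rho$ is a unit. Such a matrix is equivalent to $1_\rho\oplus0$. Hence $C_{\mathfrak m}$ is free, and (\ref{syz}) splits after localization at $\mathfrak m$.

It follows that (\ref{syz}) stays exact when evaluated at $(x,\xi)$. The module $\cR(-j)\otimes_RF_{ij}$ gives the bundle $\ell^{\otimes j}\otimes F_{ij}$, and we obtain (\ref{res}). Finally, $[\ker b]=\sum(-1)^{i-1}[B_i]$ and $\ell^{\otimes2}\simeq1$.
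\end{proof}

Now let $a:E\to E$ be a Hermitian symbol of even order $m$, invertible for $\xi\ne0$. Denote by $p_+$ the projection on its positive eigenbundle $L_+$, and by $r$ the rank of $L_+$. Put
\[
t=\tr(ap_+)=\tfrac12\bigl(\tr a+\tr|a|\bigr).
\]
We say that $a$ {\em splits at} $x$ if $\tr|a(x,\xi)|$, or equivalently $t(x,\xi)$, is a polynomial in $\xi$. For example, $a$ splits everywhere if $a^2=q^2$ for a positive scalar symbol $q$.

\begin{lemma}\label{lem}
The symbol $a$ splits at $x$ if and only if $p_+(x,\xi)$ is a rational function of $\xi$. If $a$ splits everywhere, then $L_+=\ker b$ for a symbol $b$ whose entries are polynomials in $t$ and the entries of $a$.
\end{lemma}

\begin{proof}
Extend $a$ to $\Lambda^rE$ as a derivation, and call the result $a^{(r)}$. Its eigenvalues are the sums of $r$ eigenvalues of $a$. The sum $t$ of the positive ones is strictly larger than any other such sum. So $t$ is a simple eigenvalue, with eigenline $\Lambda^rL_+$, and this line is the range of the adjugate matrix ${\rm adj}(t-a^{(r)})$. Define
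\[
b:E\to{\rm Hom}(\Lambda^rE,\Lambda^{r+1}E),\qquad b(v)=v\wedge{\rm adj}\bigl(t-a^{(r)}\bigr).
\]
Then $\ker b=L_+$ for $\xi\neq0$, which proves the second assertion.

Write $\det(\lambda-b^*b)=\lambda^r\chi(\lambda)$. Then $p_+=\chi(b^*b)/\chi(0)$, and this is rational if $t$ is polynomial. Conversely, if $p_+$ is rational, then so is $t$. Being a root of the monic polynomial $\det(\lambda-a^{(r)})$, it lies in the integrally closed ring $\C[\xi]$.
\end{proof}

\begin{theorem}\label{thsplit}
If $a$ is analytic and splits at all points of some nonempty open set, then $L_+$ is elementary.
\end{theorem}

\begin{proof}
If $V$ has rank one, then $P(V)=X$ and there is nothing to prove. Otherwise $V\setminus0$ and its fibers are connected. By the Riesz formula for $p_+$, the function $t$ is analytic on $V\setminus0$. Its $\xi$-derivatives of order $m+1$ vanish on an open set, hence everywhere. So $t$ is an analytic scalar symbol. By Lemma~\ref{lem}, $L_+$ is the kernel of an analytic symbol of constant rank, and Theorem~\ref{thrank} applies.
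\end{proof}

\begin{corollary}\label{coran}
Let $\sigma(A)$ be analytic and split on a nonempty open set. Then $[\sigma(A)]=0$, and $\eta(A)\in\Z$ if $\dim M$ is odd. The same is true for $A$ with coefficients in any bundle. A loop $A_y$, $y\in S^1$, whose symbols split and are analytic in $(x,y)$ has spectral flow zero.
\end{corollary}

\begin{proof}
The first assertions follow from Proposition~\ref{prel}. For the last one take $X=M\times S^1$. The class of the family in $K^1(T^*M\times S^1)$ vanishes, and the spectral flow is the topological index of this class \cite{APS3}.
\end{proof}

For an analytic metric, Gilkey's operators can be taken with analytic symbols. So every elementary class does occur, modulo $K(M)$, for an analytic square root of the bi-Laplacian.

\section{Natural operators}

Let $G$ be a compact Lie group and $W$ an orthogonal representation of $G$. A $G$-structure on $M$ is a principal $G$-bundle $\mathcal P$ with an isomorphism $T^*M\simeq\mathcal P\times_GW$. We call $A$ {\em natural} if it acts in a bundle $\mathcal P\times_GE_0$ and its principal symbol is induced by a $G$-equivariant polynomial map $W\to{\rm End}\,E_0$. Examples are $d\delta-\delta d$ on forms of any degree, and the invariant operators on homogeneous spaces of compact groups. The symbol of a natural operator need not split.

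\begin{theorem}\label{thnat}
If $A$ is natural and of even order, then $L_+(A)$ is elementary. Hence $[\sigma(A)]=0$, and $\eta(A)\in\Z$ if $\dim M$ is odd.
\end{theorem}

\begin{proof}
Apply the Appendix to $W$, viewed as a bundle over a point. A unitary automorphism of a finite-dimensional equivariant Clifford module has a logarithm commuting with $G$ and with Clifford multiplication. So it is homotopic to the identity, and Theorem~\ref{thkar} gives $K^1_{G\times\Z_2}(W)=0$ (cf.\ \cite{Kar02}). By the exact sequence (\ref{exact}),
\[
K_G(P(W))=R(G)+\ell\cdot R(G).
\]
The bundle $L_+(A)$ is associated with a $G$-bundle on $P(W)$, and passing to associated bundles takes $R(G)$ into $K(M)$.
\end{proof}

\section{Smooth square roots of the bi-Laplacian}

Here $X$ and $V$ are only assumed smooth.

\begin{theorem}\label{thsmooth}
Every element of $K(P(V))/K(X)$ is the class of the positive eigenbundle of a smooth Hermitian symbol $a$ of order two with $a^2=|\xi|^4$.
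\end{theorem}

\begin{proof}
Call a Hermitian symbol $p$ of order two a {\em quadratic projection} if $p^2=p$ for $|\xi|=1$. Then $a=2p-|\xi|^2$ is as required, with positive eigenbundle ${\rm Im}\,p$. Direct sums and complements $|\xi|^2-p$ of quadratic projections are quadratic projections. So their classes form a subgroup of $K(P(V))/K(X)$. It contains the elementary classes, because $\xi\xi^*\otimes1_F$ is a quadratic projection.

By (\ref{exact}), the elementary classes form the kernel of $\partial:K(P(V))\to K^1_{\Z_2}(V)$. Given $y\in K(P(V))$, it therefore suffices to find a quadratic projection $p'$ with $\partial[p']=\pm\partial y$.

By Theorem~\ref{thkar}, $\partial y=\Phi(S,u)$ for a Clifford module $S=S^0\oplus S^1$ and an automorphism $u=u^0\oplus u^1$. We may take both smooth and $S\ne0$. By exactness, the restriction of $\partial y$ to the zero section vanishes in $K^1_{\Z_2}(X)$. This restriction is $u^0\oplus(u^1)^{-1}$, and $\Z_2$ acts on the two summands by different characters. Hence
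\begin{equation}\label{triv}
[u^0]=[u^1]=0\quad\mbox{in }K^1(X).
\end{equation}

1) {\em A family of operators on the circle.}
Let $\cS=\cS^0\oplus\cS^1$ be the Hilbert bundle with fibers $L^2([0,1],S_x)$. In it consider
\[
T=T^0\oplus T^1=-i\,d/dz,\qquad \psi(1)=u\,\psi(0).
\]
This is a smooth family of self-adjoint elliptic operators on the circle, acting in the mapping torus of $u$. It commutes with Clifford multiplication: $c(\xi)T^0=T^1c(\xi)$. Its eigenfunctions are $e^{i\lambda z}s$, where $us=e^{i\lambda}s$. Put
\[
H=\kappa(T),\qquad \kappa(\lambda)=\min\bigl(1,\max(0,\lambda/2\pi)\bigr),\qquad v=e^{2\pi iH}.
\]
These families are norm continuous.

Write $u=e^{i\Theta}$ with $0\le\Theta<2\pi$. For $0\le\rho\le1$ define isometries $I_\rho:S\to\cS$ by $(I_\rho s)(z)=e^{i\rho z\Theta}s$, and put
\begin{equation}\label{vrho}
v_\rho=1+I_\rho(u-1)I_\rho^* .
\end{equation}
These are unitary automorphisms of the Clifford module $\cS$. The integral kernel of $v_\rho-1$ is $e^{i\rho(z-z')\Theta}(u-1)$. It is continuous in all variables, since the factor $u-1$ removes the jump of $\Theta$. We have $v_1=v$, while $v_0$ equals $u$ on the constant functions and $1$ on their complement.

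In particular, the index $[v^j]\in K^1(X)$ of the family $T^j$ equals $[u^j]$, which is zero by (\ref{triv}). By \cite[Proposition~1]{MePi}, a family of first order self-adjoint elliptic differential operators with zero index has a spectral section. That is, there are smooth families of orthogonal pseudodifferential projections $Q^j$ in $\cS^j$ and a number $\Lambda$ such that, on eigenvectors of $T^j$ with eigenvalue $\lambda$,
\[
Q^j=1\ \mbox{ if }\lambda>\Lambda,\qquad Q^j=0\ \mbox{ if }\lambda<-\Lambda .
\]

2) {\em Compression to finite rank.}
For $|\xi|=1$ put
\[
p(\xi)=c(\xi)Q^0c(\xi)^*,\qquad k(\xi)=p(\xi)-Q^1 .
\]
Since $p$ and $Q^1$ are projections in $\cS^1$,
\begin{equation}\label{kk}
Q^1k+kQ^1+k^2=k .
\end{equation}
Let $W_x\subset\cS^1_x$ be spanned by the eigenvectors of $T^1$ with $|\lambda|\le\Lambda$. The operators $Q^1$ and $k$ preserve $W_x$, and $k=0$ on $W_x^\perp$. The dimension of $W_x$ may jump, so we cannot simply restrict to it.

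Cover $X$ by finitely many contractible open sets $U_i$, with numbers $\Lambda_i>\Lambda$ such that $\pm\Lambda_i$ are not eigenvalues of $T^1$ over $U_i$. The eigenvectors with $|\lambda|<\Lambda_i$ span a smooth bundle over $U_i$. It contains every $W_x$ and is invariant under $Q^1$. Trivialize isometrically the range and the kernel of $Q^1$ in this bundle. Let $\phi_i$ be the orthogonal projection on the bundle followed by this trivialization.

Choose real functions $\chi_i\in C_0^\infty(U_i)$ with $\sum\chi_i^2=1$, and put
\[
J=(\chi_i\phi_i)_i:\cS^1\longrightarrow\C^N .
\]
Let $e$ be the constant projection of $\C^N$ on the coordinates that come from the range of $Q^1$. Then
\[
JQ^1=eJ,\qquad J^*J=1\ \mbox{ on }W_x .
\]
Define $p'=e+JkJ^*$. By (\ref{kk}),
\[
p'^2=e+J(Q^1k+kQ^1+k^2)J^*=p' .
\]
Moreover, $p'$ is the restriction to $|\xi|=1$ of the smooth Hermitian symbol
\[
|\xi|^2\,(e-JQ^1J^*)+Jc(\xi)Q^0c(\xi)^*J^* .
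\]
So $p'$ is a quadratic projection.

3) {\em The class $\partial[p']$.}
Write $\xi=r\omega$ with $|\omega|=1$. The class $\partial[p']$ is given on the unit ball by the unitary
\[
\exp2\pi i\bigl(e+rJk(\omega)J^*\bigr)=1+JZJ^*,\qquad
Z(r,\omega)=\exp2\pi i\bigl(Q^1+rk(\omega)\bigr)-1 .
\]
To check the equality, note that on $W_x$ the map $J$ is an isometry intertwining the two exponents, and on $(JW_x)^\perp$ both sides equal $1$.

Put $J_\theta=(\cos\theta,\ \sin\theta\,J):\cS^1\to\cS^1\oplus\C^N$. Then $J_\theta^*J_\theta=1$ on $W_x$, so $1+J_\theta ZJ_\theta^*$ is a homotopy of unitaries. Hence $\partial[p']=[1+Z]$.

Now let $Q^j_\mu=(1-\mu)Q^j+\mu H^j$ for $0\le\mu\le1$. On the ball $|\xi|\le2$ define self-adjoint operators in $\cS$ by
\[
Y_\mu=\begin{cases}
w(\xi)\,Q^0_\mu\,w(\xi)^*,& r\le1,\\[1mm]
0\oplus\bigl((2-r)\,c(\omega)Q^0_\mu c(\omega)^*+(r-1)Q^1_\mu\bigr),&1\le r\le2,
\end{cases}
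\]
where $w$ is the isometry (\ref{w}). The two formulas agree at $r=1$. The operators $Q^j-H^j$ are compact, and $c(\omega)H^0c(\omega)^*=H^1$. So $Y_\mu^2-Y_\mu$ is compact. Therefore
\[
\Psi_\mu=\exp(2\pi iY_\mu)\,\exp\bigl(-2\pi i(0\oplus Q^1_\mu)\bigr)
\]
is a norm continuous family of unitaries of the form $1+{}$compact. It is $\Z_2$-equivariant and equals $1$ at $r=2$. Its class in $K^1_{\Z_2}(V)$ is thus independent of $\mu$.

For $\mu=0$ it equals $1$ on the unit ball and $1+Z(2-r,\omega)$ on the shell. The radial direction is reversed, so $[\Psi_0]=-\partial[p']$. For $\mu=1$ it equals $1$ on the shell, and on the unit ball it is the expression (\ref{Phi}) for the pair $(\cS,v)$. The homotopy (\ref{vrho}) gives $[\Psi_1]=\Phi(S,u)=\partial y$. Hence $\partial[p']=-\partial y$.
\end{proof}

\begin{corollary}
Fix a Riemannian metric on $M$.
\begin{enumerate}
\item If $\dim M$ is odd, then for every operator $B$ of even order there is a square root $A$ of the bi-Laplacian with $\eta(A)\equiv\eta(B)$ mod $\Z$.
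\item If $\dim M$ is even, then for every $x\in K^1(T^*M)$ some multiple $2^Nx$ is the class of a square root of the bi-Laplacian.
\end{enumerate}
If $\eta(B)\notin\Z$, respectively $2^Nx\ne0$, the symbol of this square root is not homotopic, through self-adjoint elliptic symbols, to an analytic one that splits.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thsmooth}, because the fractional part of $\eta$ is given by (\ref{hom}). For the second, represent $x$ by a bundle $L$ on $S^*M$ \cite{APS3}. The direct image of $L$ on $P^*M$ pulls back to $L\oplus\alpha^*L$. So all multiples of $x+\alpha^*x$ are classes of square roots. By \cite[Proposition~2]{SSS}, $\alpha^*x=x$ modulo $2$-torsion. The last assertion is Corollary~\ref{coran}.
\end{proof}

\section{Examples and remarks}\label{secex}

{\bf 1. An explicit square root.}
Let $D$ be a self-adjoint operator of Dirac type on a manifold $N$, and let $M=N\times S^1$. Let $\varphi$ be the angle on $S^1$, put $\tau=-i\,\partial/\partial\varphi$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For real functions $f,g,h$ of $\varphi$ put
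\begin{equation}\label{ex}
A=\sigma_1\bigl(\tau g\tau+gD^2\bigr)+\sigma_2\bigl(\tau(f+h)\tau+(h-f)D^2\bigr)+\sigma_3D\,(f\tau+\tau f).
\end{equation}
Products of this kind on $\mathbb{RP}^{2k}\times S^1$ are due to Savin and Sternin \cite{SaSt7,SaSt9}. Squaring the symbol, we find that (\ref{root}) holds if
\[
f^2+g^2+h^2=1,\qquad fh=0 .
\]
These equations describe two great circles. An analytic loop stays on one of them, while a smooth loop can pass from one to the other. Let $\theta(\varphi)$ be a smooth nondecreasing function on $[0,2\pi]$ which equals $0,\pi,2\pi$ near $0,\pi,2\pi$ respectively. Take
\begin{equation}\label{loop}
f=\max(\sin\theta,0),\qquad g=\cos\theta,\qquad h=\min(\sin\theta,0).
\end{equation}

In the symbol of $A$, replace $\tau$ by $\cos\beta$ and $\sigma(D)$ by $\sin\beta$. This gives the map
\begin{equation}\label{map}
S^1\times S^1\to S^2,\qquad(\varphi,\beta)\mapsto(g,\ f\cos2\beta+h,\ f\sin2\beta).
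\end{equation}
The part $0\le\varphi\le\pi$ covers the sphere twice, and the rest is mapped to an arc. So the degree is $\pm2$.

For $N=S^1$ this means that $L_+(A)$ has Chern number $\pm2$ on a torus in $S^*M$ which projects to a circle in $M$. Hence $[\sigma(A)]\ne0$ already for a $2\times2$ system on the two-dimensional torus.

\begin{proposition}
Let $D$ be the ${\rm pin}^c$ Dirac operator on the round $\mathbb{RP}^{2k}$, $k\ge1$. Then the operator (\ref{ex}), (\ref{loop}) has $\eta(A)\equiv\pm2^{-k}$ mod $\Z$.
\end{proposition}

\begin{proof}
Up to a common sign, the eigenvalues of $D$ are $(-1)^j(k+j)$, $j\ge0$, with multiplicities $2^k\binom{2k+j-1}{j}$. Hence $\eta(D,s)$ is entire and $\eta(D,0)=\pm2^{-k}$ (cf.\ \cite{Gil85}).

Let $A_\lambda$ be the operator on the circle obtained by replacing $D$ by $\lambda$ in (\ref{ex}). Then $A$ is the direct sum of the $A_\lambda$ over the spectrum of $D$, and $\sigma_3A_\lambda\sigma_3=-A_{-\lambda}$. Since $P^*S^1=S^1$, Proposition~\ref{prel} gives $\eta(A_\lambda)\in\Z$.

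The family $A_\lambda$ is elliptic with parameter, so it is invertible for $|\lambda|\ge\lambda_0$. There $\eta(A_\lambda)=\nu\sgn\lambda$ with a fixed integer $\nu$, and $2\nu$ is the spectral flow of the family. By the index theorem for self-adjoint families \cite{APS3}, this flow is the topological index of the symbol with parameter, an element of $K^1(T^*S^1\times\mathbb R)$. Up to sign that is the degree of (\ref{map}). Thus $\nu=\pm1$.

The calculus of operators with a parameter \cite{Shu}, applied to $A_\lambda(A_\lambda^2)^{-(s+1)/2}$, gives for $\lambda\ge\lambda_0$ and any large integer $n$
\[
\eta(A_\lambda,s)=\sum_{i=-1}^{n-1}c_i(s)\lambda^{-2s-i}+O\bigl(\lambda^{-2{\rm Re}\,s-n}\bigr).
\]
The $c_i$ are meromorphic. The remainder is holomorphic for ${\rm Re}\,s>-1$, with a locally uniform estimate. At $s=0$ the left side is regular and equals $2\nu$. Hence the $c_i$ are regular at $0$, we have $c_i(0)=2\nu\delta_{i0}$, and the remainder vanishes at $s=0$.

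Now sum over the spectrum of $D$. Since $\eta(D,2s+i)$ is entire, we get
\[
\eta(A)=\nu\,\eta(D,0)+\sum_{|\lambda|<\lambda_0}\bigl(\eta(A_\lambda)-\nu\sgn\lambda\bigr)\equiv\pm2^{-k}\pmod\Z.\qedhere
\]
\end{proof}

It is tempting to simplify (\ref{loop}) to the analytic loop $f=\sin\varphi$, $g=\cos\varphi$, $h=0$. By Corollary~\ref{coran} the invariant then becomes an integer. As a check, the shift $\varphi\mapsto\varphi+\pi$ now takes $A$ to $-A$, so the spectrum is symmetric. As far as we recall, this trigonometric symbol is the one displayed as a second order example in \cite{SaSt9}; we have not been able to check the printed formula. If so, it should be replaced by (\ref{loop}). The even subspace constructed in \cite{SaSt7} by a cross product is not affected.

\medskip\noindent{\bf 2. The characteristic polynomial.}
Ellipticity is an open condition, so every operator can be approximated by one with analytic symbol and the same invariants. Corollary~\ref{coran} says what must happen in the process.

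Suppose that $\sigma(A)$ is analytic, and that $[\sigma(A)]\ne0$ or, in odd dimensions, $\eta(A)\notin\Z$. Then for all $x$ in an open dense set the polynomial $\det(\lambda-\sigma(A)(x,\xi))\in\C[\lambda,\xi]$ has an irreducible factor with roots $\lambda$ of both signs. Indeed, if there is no such factor at $x$, then $t$ is, up to sign, a coefficient of the product of the factors with positive roots. So the symbol splits at $x$. The set of points where it splits is closed, and by Corollary~\ref{coran} it has no interior.

\medskip\noindent{\bf 3. Operators of constant rank.}
For constant coefficients, Rai\c t\u a \cite{Rai} showed that the kernel of a symbol of constant rank is the range of another symbol. Theorem~\ref{thrank} continues this, for analytic coefficients, to a finite exact sequence. For smooth coefficients there may be no such sequence. For the operator of item~1 on the torus, $|\xi|^2-\sigma(A)$ has constant rank one, and its kernel $L_+(A)$ is not elementary.

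We do not know whether Theorems~\ref{thrank} and~\ref{thsplit} hold for quasianalytic coefficients. Theorem~\ref{thsmooth} is a stable statement and gives no bound on the size of the system.

\section*{Appendix. $K$-theory of projective bundles}

{\bf 1. The exact sequence.}
Let $G$ be a compact Lie group and $V$ a Euclidean $G$-bundle over a compact $G$-space $X$. Let $\Z_2$ act trivially on $X$ and by $\xi\mapsto-\xi$ on $V$. Put $\Gamma=G\times\Z_2$. The pair formed by the ball and sphere bundles of $V$ gives the exact sequence
\begin{equation}\label{exact}
K_\Gamma(X)\longrightarrow K_G(P(V))\stackrel{\partial}{\longrightarrow}K^1_\Gamma(V)\longrightarrow K^1_\Gamma(X).
\end{equation}
The nontrivial character of $\Z_2$ descends to $\ell$, so the image of the first map is $K_G(X)+\ell\cdot K_G(X)$.

We represent elements of $K^1_\Gamma(V)$ by equivariant families of unitaries on a ball bundle, equal to $1$ on its boundary. They may act in a Hilbert bundle if they have the form $1+{}$compact. In these terms $\partial[p]=[\exp2\pi i\tilde p]$, where $\tilde p$ is any equivariant self-adjoint extension of the projection $p$ from the sphere to the ball.

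\medskip\noindent{\bf 2. Clifford modules.}
By a {\em Clifford module} we mean a Hermitian $G$-bundle $S=S^0\oplus S^1$ on $X$ with an equivariant linear map $c:V\to{\rm Hom}(S^0,S^1)$ such that $c(\xi)$ is unitary for $|\xi|=1$. An {\em automorphism} is an equivariant unitary $u=u^0\oplus u^1$ with $c(\xi)u^0=u^1c(\xi)$.

Let $\Z_2$ act by $-1$ on $S^0$ and by $1$ on $S^1$. For $|\xi|\le1$ consider the isometry
\begin{equation}\label{w}
w(\xi)=\bigl(\sqrt{1-|\xi|^2},\ c(\xi)\bigr):S^0\to S^0\oplus S^1 .
\end{equation}
The unitary
\begin{equation}\label{Phi}
\bigl(1+w(\xi)(u^0-1)w(\xi)^*\bigr)\,(1\oplus u^1)^{-1}
\end{equation}
is $\Gamma$-equivariant and equals $1$ for $|\xi|=1$. Denote its class by $\Phi(S,u)\in K^1_\Gamma(V)$.

\begin{theorem}[Karoubi \cite{Kar70,Kar02}]\label{thkar}
Every element of $K^1_\Gamma(V)$ has the form $\Phi(S,u)$.
\end{theorem}

This is a special case of Karoubi's Thom isomorphism. That theorem identifies $K^*_\Gamma(V)$ with the relative $K$-groups of the functor which forgets the grading of a $\Gamma$-equivariant bundle of modules over the Clifford algebra of $V$.

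For our $\Gamma$, the generator $\epsilon$ of $\Z_2$ anticommutes with Clifford multiplication. So the ungraded modules form the category $\mathcal C$ of Clifford modules defined above. A graded module splits into two parts, on which the grading is $\epsilon$ and $-\epsilon$. The functor is therefore the direct sum $\mathcal C\times\mathcal C\to\mathcal C$, and its relative groups are $K^*(\mathcal C)$.

In degree zero the isomorphism takes $S$ to the difference element $[S^0,S^1,c(\xi)]=[ww^*]-[0\oplus1]$. Letting $u$ act on the ranges of these two projections gives (\ref{Phi}) in degree one.

\begin{thebibliography}{99}
\bibitem{APS1} M.~Atiyah, V.~Patodi, I.~Singer, Spectral asymmetry and Riemannian geometry I, {\em Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.
\bibitem{APS3} M.~Atiyah, V.~Patodi, I.~Singer, Spectral asymmetry and Riemannian geometry III, {\em Math. Proc. Cambridge Philos. Soc.} 79 (1976), 71--99.
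\bibitem{Car} H.~Cartan, Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes, {\em Bull. Soc. Math. France} 85 (1957), 77--99.
\bibitem{CMST} L.~Chen, T.~Mazaheri, A.~Seidel, X.~Tang, The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models, arXiv:1311.4956.
\bibitem{Fri} J.~Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, {\em Invent. Math.} 4 (1967), 118--138.
\bibitem{Gil85} P.~Gilkey, The eta invariant for even dimensional ${\rm PIN}_c$ manifolds, {\em Adv. Math.} 58 (1985), 243--284.
\bibitem{Gil89} P.~Gilkey, The eta invariant of even order operators, {\em Lecture Notes in Math.} 1410, Springer, 1989, 202--211.
\bibitem{Gra} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds, {\em Ann. of Math.} 68 (1958), 460--472.
\bibitem{Kar70} M.~Karoubi, Sur la $K$-th\'eorie \'equivariante, {\em Lecture Notes in Math.} 136, Springer, 1970.
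\bibitem{Kar02} M.~Karoubi, Equivariant $K$-theory of real vector spaces and real projective spaces, {\em Topology Appl.} 122 (2002), 531--546; arXiv:math/0509497.
\bibitem{MePi} R.~Melrose, P.~Piazza, Families of Dirac operators, boundaries and the $b$-calculus, {\em J. Differential Geom.} 46 (1997), 99--180.
\bibitem{Rai} B.~Rai\c t\u a, Potentials for $\mathcal A$-quasiconvexity, {\em Calc. Var. Partial Differential Equations} 58 (2019), 105.
\bibitem{Read} N.~Read, Compactly-supported Wannier functions and algebraic $K$-theory, arXiv:1608.04696.
\bibitem{SSS} A.~Savin, B.-W.~Schulze, B.~Sternin, Elliptic operators in subspaces and the eta invariant, arXiv:math/9907047.
\bibitem{SaSt1} A.~Savin, B.~Sternin, Elliptic operators in even subspaces, arXiv:math/9907027.
\bibitem{SaSt7} A.~Savin, B.~Sternin, The eta-invariant and Pontryagin duality in $K$-theory, arXiv:math/0006046.
\bibitem{SaSt9} A.~Savin, B.~Sternin, The eta invariant and parity conditions, {\em Adv. Math.} 182 (2004), 173--203.
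\bibitem{Shu} M.~Shubin, {\em Pseudodifferential Operators and Spectral Theory}, Springer, 1987.
\end{thebibliography}

\end{document}
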